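\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.6in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cc}{\mathsf c}
\newcommand{\eps}{\varepsilon}
\newcommand{\dm}{\,{\rm d}\mu}
\newcommand{\step}[2]{\smallskip\noindent$\bullet$ \textsc{Step #1.} \textit{#2}}

\begin{document}
\title[Critical fractional fast diffusion on manifolds]{Sharp decay and asymptotic profiles for the critical fractional fast diffusion on Riemannian manifolds}
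\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behaviour of nonnegative solutions to $\partial_tu+(-\Delta)^su^m=0$ at the exponent $m=(N-2s)/N$, the threshold between extinction in finite time and conservation of mass. Here $0<s\le1$, and the equation is posed on any complete manifold with nonnegative Ricci curvature and Euclidean volume growth. For every nontrivial bounded integrable datum, $\log\|u(t)\|_\infty$ is asymptotic to $-Ct^{N/(N-2s)}$. The constant $C$ is explicit, and it depends on the datum and on the geometry only through the mass and the asymptotic volume ratio. After normalization the solution converges uniformly to a universal radial profile, while its mass is carried by an explicit outer wave. For compactly supported data we obtain convergence in relative error on the whole manifold. No symmetry is assumed, and for $s<1$ the results are new also in $\R^N$.
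\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a complete, connected, noncompact Riemannian manifold of dimension $N\ge2$, and let $0<s\le1$ with $N>2s$. This paper is about the large time behaviour of nonnegative solutions to
\begin{equation}\label{FFE}
\begin{cases}
\partial_tu+(-\Delta)^s(u^m)=0&\text{in }(0,\infty)\times M,\\
u(0,\cdot)=u_0\ge0&\text{in }M,
\end{cases}
\qquad\qquad m=m_c:=\frac{N-2s}{N},
\end{equation}
where $(-\Delta)^s$ is the spectral power of the Laplace--Beltrami operator.

The exponent $m_c$ divides fast diffusion into two regimes. In $\R^N$, integrable solutions keep their mass and approach a Barenblatt solution if $m>m_c$, whereas bounded integrable solutions vanish in finite time if $m<m_c$; see \cite{DQRV,V14,BV14,VV}. At $m=m_c$ the mass is still conserved \cite{DQRV}. There is however no Barenblatt solution, because the dilations that preserve both the equation and the mass do not act on time. For $s=1$ and $M=\R^N$ the resulting behaviour was described formally by King \cite{K} and established by Galaktionov, Peletier and V\'azquez \cite{GPV}, who found the decay law $\log\|u(t)\|_\infty\sim-Ct^{N/(N-2)}$. Their analysis is carried out in the radial variable and uses a semiconvexity estimate. To our knowledge, for $s<1$ neither the sharp decay nor the profile has been determined, even for radial solutions in $\R^N$.

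On manifolds, the study of fractional fast diffusion was begun by Berchio, Bonforte and Grillo \cite{BBG}. Under a lower Ricci bound and a Faber--Krahn inequality, they prove $L^1$--$L^\infty$ smoothing for $m>m_c$ and extinction for $m<m_c$. At $m=m_c$ the same assumptions give them algebraic upper bounds for the decay. Conservation of mass, large time behaviour and convergence in relative error on manifolds are listed as open problems, for $m>1$, in \cite{BBGM}; for recent smoothing estimates with $m>1$ under nonnegative Ricci curvature see \cite{CGM}. Asymptotic profiles for $s=1$ and $m<1$ are known for radial solutions on hyperbolic space \cite{GM,BGKM}, where all $m<1$ lead to extinction.

Here we solve the asymptotic problem at $m=m_c$ on all manifolds of \cite{BBG} whose Ricci curvature is nonnegative. We find the sharp decay law and the inner and outer profiles for all bounded integrable data, with no condition on their symmetry or on their tails. For compactly supported data we prove that the relative error tends to zero uniformly on $M$.

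We work with the potential $P=(-\Delta)^{-s}u$, as in \cite{BV15,BBG}. The comparison of potentials goes back, for $s=1$, to \cite{KM} among others. As in \cite{K,GPV}, in a logarithmic radial variable $\xi$ the equation is close to the conservation law $\partial_tw+\partial_\xi w^m=0$, whose relevant solution is a rarefaction wave cut off by a shock. The maximum of $u$ is decided inside the shock layer, which the conservation law does not resolve. In particular, that approximation does not exclude weaker shocks running into the main one. The main new estimate, Proposition \ref{key}, rules them out by bounding $-\partial_tP$ from below by a function of $P$. The layer is then identified by a Liouville theorem on the tangent cones at infinity of $M$. We prove it by sliding in time, as in the theory of transition fronts \cite{BH}, with the homogeneity of the equation in place of a strong maximum principle.

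Subsections \ref{geo}--\ref{not} fix the setting, and Section \ref{main} contains the statements. Section \ref{tech} gives estimates for the Green function and a comparison principle. A general decay estimate is proved in Section \ref{dec}. Sections \ref{outer}, \ref{layer} and \ref{cones} treat the outer region, the layer and the problem on cones. The main theorems are proved in Section \ref{final}.

\subsection{Geometric assumptions}\label{geo}
Fix $o\in M$. We write $r=r(x)=d(x,o)$ and $B_\rho=\{r<\rho\}$, and $\omega_N$ is the volume of the Euclidean unit ball.

\begin{assum}\label{A}
${\rm Ric}\ge0$, and $\theta:=\lim_{\rho\to\infty}{\rm vol}(B_\rho)/(\omega_N\rho^N)>0$.
\end{assum}

Under ${\rm Ric}\ge0$, the condition $\theta>0$ is equivalent to the Faber--Krahn inequality assumed in \cite{BBG}. All integrals, norms and kernels will refer to the measure
\[
\mu:=\theta^{-1}{\rm vol}.
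\]
This does not change the equation, and it gives $\mu(B_\rho)\sim\omega_N\rho^N$ as $\rho\to\infty$. Every ball of radius $\rho$ has measure comparable to $\rho^N$. We set
\[
\sigma=N-2s,\qquad p=\frac1m=\frac N\sigma,\qquad \beta=\frac m{1-m}=\frac1{p-1},\qquad
\cc=\frac{\Gamma(\sigma/2)}{4^s\pi^{N/2}\Gamma(s)},\qquad k=N\omega_N\cc^p .
\]
Thus $\cc|x|^{-\sigma}$ is the Green function of $(-\Delta)^s$ in $\R^N$.

\subsection{Fractional Laplacian, Green function and tangent cones}
Let $L=(-\Delta)^s$, and let $h_t$ and $h^s_t$ be the kernels of $e^{t\Delta}$ and $e^{-tL}$. Both have integral one. The Green function of $L$ is
\[
G(x,z)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}h_t(x,z)\,{\rm d}t,
\]
and $G$ also denotes the corresponding integral operator. The Gaussian bounds for $h_t$ and $\nabla h_t$ \cite{LY,Da}, the semigroup property and subordination give, with $d=d(x,z)$,
\begin{equation}\label{green}
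G\asymp d^{-\sigma},\qquad|\nabla_xG|\le Cd^{-\sigma-1},\qquad|\nabla_x\nabla_zG|\le Cd^{-\sigma-2},\qquad h^s_t\le Ct\,d^{-N-2s}.
\end{equation}

Let $\cE$ be the Dirichlet form of $L$ and $\cH$ its extended Dirichlet space \cite{FOT}. By the Sobolev inequality, $\cH\subset L^{2p}$. Let $q=2N/(N+2s)$ be the exponent conjugate to $2p$. If $f\in L^q$, then $Gf\in\cH$ and $\cE(Gf,\varphi)=\int f\varphi\dm$ for all $\varphi\in\cH$. For $D\in\cH$ and $F\in L^q$, the inequality $LD\le F$ means that $\cE(D,\varphi)\le\int F\varphi\dm$ for all nonnegative $\varphi\in\cH$.

We shall use the following results of Cheeger and Colding \cite{CC1,CC2} and Ding \cite{Di}. If $R_n\to\infty$, a subsequence of $(M,d/R_n,\mu/R_n^N,o)$ converges, in the pointed measured Gromov--Hausdorff sense, to a metric cone $X$ with vertex $o$. We call $X$ a \emph{tangent cone}. It carries a Dirichlet form whose heat kernel is the locally uniform limit of the rescaled heat kernels. Its heat semigroup acts on functions of $r$ as the Euclidean one does.

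Consequently $R_n^\sigma G$ converges to the Green function of $X$, locally uniformly off the diagonal. The latter satisfies the first two bounds in \eqref{green}, the second as a local Lipschitz bound. It acts on functions of $r$ as the Euclidean Riesz potential, and it equals $\cc r^{-\sigma}$ when one variable is $o$. In particular $G(x,o)\sim\cc r^{-\sigma}$ on $M$ as $r\to\infty$.

\subsection{Notation}\label{not}
The letters $C,c$ denote positive constants which may change from line to line. They may depend on $M$, $s$ and $u_0$, but never on the index of a sequence. We write $f\asymp f'$ if $cf'\le f\le Cf'$, and $f\sim f'$ if $f/f'\to1$.

\section{Main results}\label{main}

\subsection{Solutions and their potentials}
For $0\le u_0\in L^1\cap L^\infty$, by \emph{the solution} of \eqref{FFE} we mean the mild solution given by nonlinear semigroup theory; see \cite{CP} and \cite[Section 2.1]{BBG}. We use three of its standard properties. Its $L^1$ and $L^\infty$ norms are nonincreasing. It is a weak dual solution, that is,
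\[
P:=Gu,\quad v:=u^m\qquad\text{satisfy}\qquad\partial_tP=-v .
\]
Finally, it satisfies the B\'enilan--Crandall inequality \cite{BC}:
\begin{equation}\label{BC}
t\mapsto t^{-\beta}v(t,x)\ \text{ is nonincreasing.}
\end{equation}
Integrating \eqref{BC} gives
\begin{equation}\label{BC1}
(1-m)\,h\,v(t)\le P(t-h)-P(t)\qquad\text{for }0<h\le t.
\end{equation}
Under Assumption \ref{A} the function $P$ is continuous, and \eqref{BC} says that it is a convex function of $t^{1+\beta}$. We take $v=-\partial_t^+P$ as the representative of $u^m$, so that these relations hold at every point. If $u$ is a solution, so is $\lambda u(\lambda^{m-1}t)$ for each $\lambda>0$. We write
\[
\cM=\int u_0\dm=\frac1\theta\int u_0\,{\rm dvol},\qquad
\xi_*(t)=m\Big(\frac{1-m}{\cM}\Big)^{p-1}t^p,\qquad
w_*(t)=\Big(\frac{\cM}{(1-m)t}\Big)^p .
\]

\subsection{Sharp decay and asymptotic profiles}
The first result holds on every manifold considered in \cite{BBG}. At $m=m_c$ it replaces the algebraic decay of \cite[Theorem 2.3]{BBG} by a superexponential one. In this statement the measure may be any fixed multiple of the volume.

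\begin{prop}\label{decay}
Instead of Assumption \ref{A}, suppose only that $M$ satisfies \cite[Assumption 1.1]{BBG}, so that $h_t\le Ct^{-N/2}$. There are $C,c>0$, independent of $u_0$, such that
\begin{equation}\label{dec1}
\|P(t)\|_\infty\le Ce^{-c\cM^{1-p}t^p}\|P(0)\|_\infty,\qquad
\|u(t)\|_\infty\le Ce^{-c\cM^{1-p}t^p}\|u_0\|_\infty .
\end{equation}
\end{prop}

The main theorem shows that this rate is the true one, and gives the constant and the profiles.

\begin{thm}[Sharp decay and profiles]\label{T1}
There is a positive continuous function $\cU$ on $[0,\infty)$, depending only on $N$ and $s$, such that $\max\cU=1$, $\varrho^N\cU(\varrho)\uparrow\cc^p$ as $\varrho\to\infty$, and
\begin{equation}\label{prof}
k\,(-\Delta)^s\big(\cU(|x|)^m\big)={\rm div}\big(x\,\cU(|x|)\big)\qquad\text{in }\mathcal D'(\R^N),
\end{equation}
with the following property. Let $M$ satisfy Assumption \ref{A}, and let $0\le u_0\in L^1\cap L^\infty$ be nontrivial. Then the solution conserves its mass. Define $R(t)$ by
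\[
\|u(t)\|_\infty=w_*(t)R(t)^{-N}.
\]
Then, as $t\to\infty$, we have $k\log R(t)\sim\xi_*(t)$, that is,
\begin{equation}\label{law}
\log\|u(t)\|_\infty\sim-\frac{m(1-m)^{p-1}}{\omega_N\cc^p}\;\cM^{-\frac{2s}{N-2s}}\;t^{\frac N{N-2s}} .
\end{equation}
Moreover,
\begin{gather}
\sup_{x\in M}\left|\frac{u(t,x)}{\|u(t)\|_\infty}-\cU\Big(\frac{r(x)}{R(t)}\Big)\right|\longrightarrow0,\label{inner}\\
\left\|u(t)-\Big(\frac{m}{N\omega_N\cc}\,\frac{t}{r^{2s}\log r}\Big)^{\frac N{2s}}\mathbf 1_{\{r>R(t)\}}\right\|_1\longrightarrow0 .\label{L1}
\end{gather}
\end{thm}

Thus the maximum and the mass live on different scales. The profile $\cU$ is seen at distances comparable to $R(t)$. Almost all the mass lies at distances between $R(t)^{1+\eps}$ and $R(t)^{1/\eps}$, with $\eps$ small.

\subsection{Convergence in relative error}

\begin{thm}[Relative error]\label{T2}
In the setting of Theorem \ref{T1}, let $u_0$ have compact support. Then, as $t\to\infty$,
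\[
u(t,x)=\big(1+o(1)\big)\,\|u(t)\|_\infty\;\cU\Big(\frac{r}{R(t)}\Big)\left(\frac{\log R(t)}{\log\max\{r,R(t)\}}\right)^{\frac N{2s}}
\]
uniformly for $x\in M$.
\end{thm}

\begin{rem}
For $s=1$ the profile is $\cU(\varrho)=(1+\cc^{-2/(N-2)}\varrho^2)^{-N/2}$, as one checks by direct computation and Lemma \ref{liou}. Theorem \ref{T2} needs some condition on the tail of $u_0$, since integrable data may decay more slowly than the outer wave. We do not determine the lower order terms in $\log R(t)$.
\end{rem}

\section{Technical results}\label{tech}

\subsection{Green function estimates}
Fix a bounded, compactly supported $\psi\ge0$ with $\int\psi\dm=1$, and set
\[
g=G\psi,\qquad\xi(\rho)=\int_{B_\rho}g^p\dm,\qquad\xi=\xi(r(x)),\qquad\langle x\rangle=1+r(x).
\]
Then $g\asymp\langle x\rangle^{-\sigma}$, and $g\sim\cc r^{-\sigma}$ at infinity. Hence $\xi(2\rho)-\xi(\rho)\to k\log2$, so that $\xi\sim k\log r$ and
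\[
1+|\xi(r(x))-\xi(r(z))|\asymp1+\big|\log(\langle x\rangle/\langle z\rangle)\big| .
\]
The image of $g^p\dm$ under $\xi$ is Lebesgue measure on $(0,\infty)$. Given a solution, we define
\begin{equation}\label{Yy}
Y=P/g,\qquad y=v/g,\qquad\text{so that}\qquad\partial_tY=-y,\qquad u=y^pg^p .
\end{equation}
On a tangent cone we use the same notation with $g=\cc r^{-\sigma}$ and $\xi=k\log r$.

\begin{lem}\label{ker}
There is $c_0>0$ such that, on $M$ and on its tangent cones,
\begin{equation}\label{ker0}
\int\left|\frac{G(x,z)}{g(x)}-\mathbf 1_{\{r(z)<r(x)\}}\right|e^{c_0|\xi(r(x))-\xi(r(z))|}\,g(z)^p\dm(z)\le C\qquad\text{for all }x\neq o .
\end{equation}
Let $\alpha=\min\{1,3s/2\}$. If $0\le f\le g^p$ on $M$, $r(x)\ge C$ and $d(x,x')\le r(x)/2$, then
\begin{equation}\label{hol}
\left|\frac{Gf(x)}{g(x)}-\frac{Gf(x')}{g(x')}\right|\le C\Big(\frac{d(x,x')}{r(x)}\Big)^\alpha .
\end{equation}
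\end{lem}

\begin{proof}
Take $C_1$ large and distinguish three regions for $z$.

If $\langle z\rangle\le\langle x\rangle/C_1$, then \eqref{green} gives $|G(x,z)/g(x)-1|\le C\langle z\rangle/\langle x\rangle$. If $\langle z\rangle\ge C_1\langle x\rangle$, then $G(x,z)/g(x)\le C(\langle x\rangle/\langle z\rangle)^\sigma$. In the remaining region the integrals of $g^p$ and of $G(x,\cdot)g^p/g(x)$ are bounded. Each dyadic annulus has bounded $g^p\dm$-measure, so \eqref{ker0} follows by summation. On a cone, use $r$ in place of $\langle\cdot\rangle$.

For \eqref{hol}, split $f$ according to the same regions. In the first and second regions, \eqref{green} bounds the gradient of $G(\cdot,z)/g$ on $B_{r(x)/2}(x)$ by $C\langle z\rangle r(x)^{-2}$ and by $Cr(x)^{\sigma-1}\langle z\rangle^{-\sigma}$ respectively. Both bounds have integral at most $C/r(x)$ against $g^p$. In the remaining region use $|\nabla g|\le Cg/r$ and
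\begin{equation}\label{hol2}
|G(x,z)-G(x',z)|\le Cd(x,x')^\alpha\big(d(x,z)^{-\sigma-\alpha}+d(x',z)^{-\sigma-\alpha}\big).
\end{equation}
The right-hand side is locally integrable in $z$ because $\alpha<2s$.
\end{proof}

We record two consequences of \eqref{ker0}. First,
\begin{equation}\label{ker1}
\left|\frac{Gf(x)}{g(x)}-\int_{B_{r(x)}}f\dm\right|\le CA\qquad\text{if }0\le f\le Ag^p .
\end{equation}
Second, at a point of $M$ with coordinate $\xi$,
\begin{equation}\label{ker2}
\frac{G(g^p\varphi(\xi))}{g}=\int_0^\xi\varphi+O(A)\qquad\text{if }|\varphi(\xi')|\le Ae^{c_0|\xi'-\xi|}\text{ for all }\xi'\ge0 .
\end{equation}

\subsection{A comparison principle for potentials}
The next lemma holds on $M$ and on its tangent cones. Its proof is a Lewy--Stampacchia argument, which needs no continuity of $u$.

\begin{lem}\label{comp}
Let $\eta\ge0$ be a constant and let $D:[t_0,t_1]\to L^{2p}$ be Lipschitz. Suppose that $D(t)\in\cH$ and $LD(t)\le F(t)$ for all $t$, with $F(t)$ bounded in $L^q$. Suppose also that, for a.e.\ $t$,
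\[
\partial_tD\le0\qquad\text{a.e.\ in }\{D>\eta,\ F>0\}.
\]
If $D(t_0)\le\eta$, then $D(t)\le\eta$ for all $t\in[t_0,t_1]$.
\end{lem}

\begin{proof}
For $0\le f\in L^q$ let $J_t(f)=2\int f(D(t)-\eta)\dm-\int fGf\dm$, and let $J(t)=\sup_fJ_t(f)$. Fix $t$. Let $f_t$ maximize $J_t$ on the weakly compact set $\{0\le f\le\bar f\}$, where $\bar f=F_+\mathbf 1_{\{D>\eta\}}$. Then
\[
Gf_t\ge D-\eta\ \text{ on }\{f_t<\bar f\},\qquad Gf_t\le D-\eta\ \text{ on }\{f_t>0\}.
\]
The function $\varphi=(D-\eta-Gf_t)_+$ belongs to $\cH$, and $f_t=F_+$ wherever $\varphi>0$. By the Markov property,
\[
\cE(\varphi,\varphi)\le\cE(D-Gf_t,\varphi)\le\int(F-f_t)\varphi\dm\le0 .
\]
Hence $Gf_t\ge D-\eta$ everywhere, with equality on $\{f_t>0\}$. For any $f\ge0$ it follows that
\[
J_t(f)\le2\int fGf_t\dm-\int fGf\dm\le\int f_tGf_t\dm=J_t(f_t).
\]
So $J(t)=J_t(f_t)$, and $J(t)=0$ if and only if $D(t)\le\eta$.

Now $J(t)-J(t')\le2\int f_t(D(t)-D(t'))\dm$ for all $t,t'$. Therefore $J$ is Lipschitz, and $J'\le2\int f_t\,\partial_tD\dm\le0$ a.e. Since $J(t_0)=0$, $J$ vanishes identically.
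\end{proof}

Call $\overline P$ a \emph{supersolution} if $L\overline P\ge\overline u$ and $-\partial_t\overline P\le\overline u^m$ for some $\overline u\ge0$. Define a \emph{subsolution} $\underline P$ by reversing both inequalities. In both cases we require the integrability used in Lemma \ref{comp}. That lemma, with $F=\underline u-\overline u$, shows that
\begin{equation}\label{cmp}
\underline P(t_0)\le\overline P(t_0)+\eta\qquad\Longrightarrow\qquad\underline P(t)\le\overline P(t)+\eta\quad\text{for }t\ge t_0 .
\end{equation}
Since $u\mapsto u^m$ is concave, a convex combination of potentials of solutions is a supersolution.

\section{Proof of Proposition \ref{decay}}\label{dec}

From $h_t\le Ct^{-N/2}$ we get $\|G\mathbf 1_E\|_\infty\le C\mu(E)^{1-m}$ for every set $E$. By the layer cake formula,
\begin{equation}\label{weak}
\|Gf\|_\infty\le C\|f\|_\infty^m\Big(\sup_{a>0}a\,\mu\{f>a\}\Big)^{1-m}\qquad\text{for }f\ge0 .
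\end{equation}
Also $\int_EP(0)\dm\le C\cM\mu(E)^{1-m}$, whence $\mu\{P(0)>a\}\le C(\cM/a)^p$. Since $(1-m)t\,v(t)\le P(0)$ by \eqref{BC1}, we obtain
\[
a\,\mu\{u(t)>a\}\le C(\cM/t)^p .
\]
Let $t/2\le t'-h<t'\le t$. By \eqref{weak} and \eqref{BC1},
\[
\|P(t')\|_\infty\le C(\cM/t)^{p-1}\|v(t')\|_\infty\le C_2(\cM/t)^{p-1}h^{-1}\|P(t'-h)\|_\infty .
\]
So $\|P\|_\infty$ is halved on each subinterval of $[t/2,t]$ of length $h=2C_2(\cM/t)^{p-1}$. It is also nonincreasing, and the first bound in \eqref{dec1} follows.

For the second bound, use $v(t)\le CP(t/2)/t$ and $\|P(0)\|_\infty\le C\cM^{1-m}\|u_0\|_\infty^m$ when $t\ge\cM^{1-m}$. For smaller $t$, use $\|u(t)\|_\infty\le\|u_0\|_\infty$. \qed

\section{The outer region}\label{outer}

Set
\[
E_*(t,\xi)=\sup_{\lambda>0}(\lambda^mt-\lambda\xi)=(1-m)\,t\Big(\frac{mt}\xi\Big)^\beta,\qquad Y_*=(\cM-E_*)_+ .
\]
The supremum is attained at $\lambda=(mt/\xi)^{1+\beta}$. The function $Y_*$ is positive exactly for $\xi>\xi_*(t)$, and at $\xi=\xi_*(t)$ the optimal $\lambda$ is $w_*(t)$.

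\begin{prop}\label{out}
Let $0<\eps<1$ and $K>0$. For all sufficiently large $t$:
\begin{enumerate}
\item[(a)] $|Y-Y_*(t,\xi)|\le\eps$ where $\xi\le Kt^p$;
\item[(b)] $Y\le e^{-c_\eps t^p}$ where $\xi\le(1-\eps)\xi_*(t)$;
\item[(c)] $P\le C_Kg+e^{-Kt^p}$ on $M$;
\item[(d)] $|y\,(\xi/mt)^\beta-1|\le\eps$ where $(1+\eps)\xi_*(t)\le\xi\le Kt^p$.
\end{enumerate}
If $u_0$ has compact support, then $P\le Cg$, and {\rm(d)} holds without the restriction $\xi\le Kt^p$.
\end{prop}

\begin{proof}
Changing $\psi$ multiplies $g$ and $1+\xi$ by factors that are bounded above and below and tend to $1$ at infinity. So the statement does not depend on $\psi$. In Steps 1 and 2 we assume that $u_0$ has compact support and take $\psi=u_0/\cM$. Then $Y\le Y(0)\equiv\cM$.

\step1{A subsolution.}
For large $b$ let
\[
Z=b^{-\beta}g-\beta\,G\big(g^p(\xi+b)^{-\beta-1}\big).
\]
By \eqref{ker2}, $Z=g\,(\xi+b)^{-\beta}(1+O(1/b))$. Put $A=(1+\eps)(1-m)m^\beta$, choose $t_0$ with $At_0^{1+\beta}b^{-\beta}=\cM$, and set
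\[
\underline P=\cM g-A(t+t_0)^{1+\beta}Z,\qquad\underline u=A\beta\,(t+t_0)^{1+\beta}(\xi+b)^{-\beta-1}g^p .
\]
Then $L\underline P\le\underline u$ and $-\partial_t\underline P=(1+\eps)^{1-m}(1+O(1/b))\,\underline u^m$. For $b$ large, $\underline P$ is therefore a subsolution with $\underline P(0)\le P(0)$. By \eqref{cmp},
\begin{equation}\label{lowY}
\cM-Y\le(1+2\eps)E_*(t+t_0,\xi).
\end{equation}

\step2{A family of supersolutions.}
Let $\eps$ be small, and set
\[
\vartheta(z)=\min\{1,e^{\eps z}\},\qquad\Theta(z)=\int_{-\infty}^z\vartheta=z_++\vartheta(z)/\eps .
\]
For $\lambda>0$ and $t'=t/(1+C_3\eps)$, let $z=z(t,\xi)=\xi+\cM/\lambda-\lambda^{m-1}t'$ and
\[
\overline P=\lambda\,\Theta(z(t,0))\,g+\lambda\,G(g^p\vartheta(z)),\qquad\overline u=\lambda g^p\vartheta(z)\le L\overline P .
\]
Since $0\le\vartheta'\le\eps\vartheta$, formula \eqref{ker2} gives
\[
\overline P/g=\lambda\Theta(z)+O(\lambda\vartheta(z)),\qquad-\partial_t\overline P/g=\frac{1+O(\eps)}{1+C_3\eps}\,\lambda^m\vartheta(z).
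\]
As $\vartheta\le\vartheta^m$, $\overline P$ is a supersolution for a suitable $C_3$ independent of $\eps$ and $\lambda$. For small $\eps$ we also have $\overline P(0)\ge\cM g$. Hence
\[
Y\le\lambda z_++2\lambda\eps^{-1}\vartheta(z).
\]
If $\xi\ge\xi_*(t')$ take $\lambda=(mt'/\xi)^{1+\beta}$, and otherwise take $\lambda=w_*(t')$. In the two cases we obtain, respectively,
\[
\cM-Y\ge\Big(1-\frac{2\beta}{\eps\xi}\Big)E_*(t',\xi),\qquad\qquad Y\le\frac{2w_*(t')}\eps\,e^{\eps(\xi-\xi_*(t'))}.
\]
Since $\eps$ is arbitrary, this proves (b). Together with \eqref{lowY} and $Y\ge0$, it also gives
\begin{equation}\label{relE}
\frac{\cM-Y}{\min\{\cM,E_*\}}\longrightarrow1\qquad\text{uniformly on }M,
\end{equation}
which implies (a). By \eqref{BC}, for $0<\delta<1$,
\[
\frac{Y(t)-Y(t+\delta t)}{\delta t\,(1+\delta)^\beta}\le y(t)\le\frac{Y(t-\delta t)-Y(t)}{\delta t\,(1-\delta)^\beta}.
\]
Insert \eqref{relE}, let $t\to\infty$ and then $\delta\to0$. Since $\partial_tE_*=(mt/\xi)^\beta$, we get (d) with no upper restriction on $\xi$.

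\step3{General data.}
Given a small $\delta>0$, write $u_0=f+f'$, where $f,f'\ge0$, $f$ has compact support and $\|f'\|_1\le\delta^2$. Denote by $P^f$ the potential of the solution with datum $f$. By \eqref{cmp} and Proposition \ref{decay},
\[
P^f\le P\le(1-\delta)P^{f/(1-\delta)}+\delta P^{f'/\delta}\le(1-\delta)P^{f/(1-\delta)}+Ce^{-c\delta^{1-p}t^p}.
\]
Recall that $g\ge e^{-C(1+\xi)}$. If $\delta$ is small in terms of $K$, then for large $t$ the last term is at most $e^{-Kt^p}$, and it is at most $e^{-t^p}g$ where $\xi\le Kt^p$. The masses of $f$ and $f/(1-\delta)$ tend to $\cM$ as $\delta\to0$. So (a), (b) and (c) follow from the compactly supported case. Finally, (d) follows from (a) by the difference quotient argument of Step 2.
\end{proof}

\section{The transition layer}\label{layer}

\subsection{Normalization}\label{norm}
Fix a sequence $t_n\to\infty$, and let $\xi_n=\xi_*(t_n)$ and $w_n=w_*(t_n)$.

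We first remove the remote part of the solution. Choose $K$ so large that
\[
\eta_n:=e^{-K(t_n/4)^p}\le e^{-\xi_n}\inf_{\{\xi\le2\xi_n\}}g .
\]
By (c) and \eqref{BC1}, $v(t_n/2)\le C(g+\eta_n)/t_n$. Let $\tilde u$ be the solution that starts at time $t_n/2$ from $u(t_n/2)\mathbf 1_{\{g\ge\eta_n\}}$. The discarded part is at most $C\eta_n^p$ and has mass at most $\cM$. By \eqref{weak} and \eqref{cmp},
\begin{equation}\label{trunc}
0\le P-\tilde P\le C\eta_n\qquad\text{for }t\ge t_n/2 .
\end{equation}
By \eqref{ker1}, $\tilde P\le Cg$. Thus $\tilde v\le Cg/t_n$ for $t\ge3t_n/4$. If $u_0$ has compact support, we simply take $\tilde u=u$.

Since $w_n^{1-m}=t_n/(p\xi_n)$, the function
\begin{equation}\label{un}
u_n(t)=w_n^{-1}\,\tilde u\Big(t_n+\frac{t_n\,t}{p\,\xi_n}\Big),\qquad|t|\le\xi_n/4,
\end{equation}
is again a solution. In the rest of this section $u,v,P,Y,y$ refer to $u_n$ unless stated otherwise. We have
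\begin{equation}\label{A1}
y\le C\ \text{ on }M,\qquad y(t+h)\le e^{Ch/\xi_n}y(t)\quad\text{for }h\ge0 .
\end{equation}

Note that $\cM/w_n=(p-1)\xi_n$. By (a) and \eqref{trunc}, for $\xi\le2\xi_n$,
\[
Y=(p-1)\,\xi_n\Big[1-\Big(1+\frac t{p\xi_n}\Big)^{1+\beta}\Big(\frac{\xi_n}\xi\Big)^\beta\Big]_++o(\xi_n).
\]
Expand this at $(t,\xi)=(0,\xi_n)$ and use (b). If $T=T_n$ is such that $T/\xi_n\to0$ slowly enough, then for every fixed $K$ and all large $n$,
\begin{equation}\label{A2}
Y=(\xi-\xi_n-t)_++o(T),\qquad\qquad Y\le1\ \text{ if }\xi\le\xi_n+t-T,
\end{equation}
uniformly for $|t|\le KT$ and $\xi\le\xi_n+KT$. We may take $T$ larger than any prescribed sequence that is $o(\xi_n)$. In particular we assume $\xi_n^m=o(T)$.

Let $\bar y(t)=Y(t)-Y(t+1)$. By \eqref{A1}, $y$ is nonincreasing up to a factor $1+o(1)$ on time intervals of length $O(T)$. We compare $y$ and $\bar y$ with the averages of $y$ over $[t-T,t]$, $[t,t+T]$ and $[t,t+2T]$, which are controlled by \eqref{A2}. In the same range of $(t,\xi)$ this gives
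\begin{gather}
y\le1+o(1),\qquad\bar y\le(1+o(1))\,y,\label{a1}\\
\bar y\ge1-o(1)\ \text{ if }\xi\ge\xi_n+t+T,\qquad\qquad\bar y\ge\frac{Y-1}{3T}\ \text{ if }\xi\le\xi_n+t+T.\label{a2}
\end{gather}

\subsection{The key inequality}
The second bound in \eqref{a2} allows a layer of width $T$. The next result reduces this width to a constant.

\begin{prop}\label{key}
There is $\Lambda>0$ such that, uniformly for $|t|\le T$ and $\xi\le\xi_n+3T$,
\begin{equation}\label{B}
\tanh^2\Big(\frac{(Y-2)_+}\Lambda\Big)-o(1)\le y\le1+o(1).
\end{equation}
\end{prop}

\begin{proof}
The upper bound is \eqref{a1}. For the lower bound fix $a\in(1/2,1)$ and $t_1\in[-T,T]$, and set $\gamma=(1-m)/4$ and $t_0=t_1-3T/\gamma$. The constants below do not depend on $a$ or $t_1$.

\step1{The barrier.}
For $t\le t_1$ define $\phi=\phi(t,Y)\in[0,a)$ by $\phi=0$ if $Y\le2$, and otherwise by
\[
Y=2+\gamma(t_1-t)\phi+\Lambda B(\phi),\qquad B(\phi)={\rm artanh}\sqrt{\phi/a}.
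\]
Primes on $\phi$ denote derivatives in $Y$. We have
\[
B'=\frac{\sqrt a}{2\sqrt\phi\,(a-\phi)},\qquad B''=B'\Big(\frac1{a-\phi}-\frac1{2\phi}\Big)\le2(B')^2,\qquad\phi''=-\Lambda B''(\phi')^3 .
\]
Hence $\phi$ is $C^{1,1}$ in $Y$, it is convex on the interval $\{\phi\le a/3\}$, and
\begin{equation}\label{phi}
\partial_t\phi=\gamma\phi\phi',\qquad0\le\phi'\le2\sqrt\phi/\Lambda,\qquad\phi''\ge-2\phi'/\Lambda .
\end{equation}
Moreover $\phi(t_0,Y)\le(Y-2)_+/(3T)$ and $\phi(t_1,Y)=a\tanh^2((Y-2)_+/\Lambda)$.

Let $\delta(Y,Y')=\phi(Y)+\phi'(Y)(Y'-Y)-\phi(Y')$ and $\Delta=|Y'-Y|$. We claim that, given $c_1>0$, for $\Lambda\ge\max\{1,2/c_1\}$ we have
\begin{equation}\label{def}
\delta(Y,Y')\le C\Lambda^{-1}\phi'(Y)\,\phi(Y)^p\,\Delta^2e^{c_1\Delta}.
\end{equation}
By \eqref{phi}, $e^{2Y/\Lambda}\phi'$ is nondecreasing. Therefore $\delta\le\Lambda^{-1}\phi'(Y)\Delta^2e^{2\Delta/\Lambda}$, which proves the claim when $\phi(Y)\ge a/6$. Suppose instead that $\phi(Y)<a/6$. If $\phi(Y')\le a/3$, then $\delta\le0$ by convexity. Otherwise
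\[
\delta\le\phi'(Y)\Delta-a/6\le\phi'(Y)\Delta\,\big(6\phi'(Y)\Delta/a\big)^{2p},
\]
and $(\phi')^{2p}\le(2/\Lambda)^{2p}\phi^p$. This proves \eqref{def}.

\step2{We show that, for $t_0\le t\le t_1$,}
\begin{equation}\label{kato}
L\big(g\,\phi(Y)\big)\le\phi'(Y)\,u+C\Lambda^{-1}\phi'(Y)\,\phi(Y)^pg^p .
\end{equation}
The function $g\phi(P/g)$ is a Lipschitz function of $(P,g)$ bounded by $g$, so it belongs to $\cH$. Let $L_\tau=(I-e^{-\tau L})/\tau$. At each point $x$ we have the identity
\[
L_\tau\big(g\phi(Y)\big)=\phi'L_\tau P+(\phi-Y\phi')L_\tau g+\frac1\tau\int h_\tau^s(x,z)\,g(z)\,\delta(Y(x),Y(z))\dm(z).
\]
If $Y(x)\le2$, the integral is nonpositive. If $Y(x)>2$, then $r=r(x)$ is large by \eqref{A2}, and we use \eqref{def}. It suffices to prove that
\begin{equation}\label{mom}
\frac1\tau\int h^s_\tau(x,z)\,g(z)\,\Delta^2e^{c_1\Delta}\dm(z)\le Cr^{-N},\qquad\Delta=|Y(z)-Y(x)| .
\end{equation}

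Where $d(x,z)\le r/2$, we have $g(z)\le Cr^{-\sigma}$, and $\Delta\le C(d/r)^\alpha$ by \eqref{hol} and \eqref{A1}. If $s<1$, then $\alpha>s$ and \eqref{green} bounds this part by $Cr^{-\sigma-2s}=Cr^{-N}$. If $s=1$, then $\alpha=1$ and the same bound follows from $\int h_\tau d^2\dm\le C\tau$.

Elsewhere $d(x,z)\ge c\max\{r,r(z)\}$. By \eqref{ker1} and \eqref{A1}, $\Delta\le C(1+|\log(\langle z\rangle/r)|)$. So if $c_1$ is small enough,
\[
\Delta^2e^{c_1\Delta}\le C\max\{\langle z\rangle/r,\;r/\langle z\rangle\}^s .
\]
By \eqref{green} this part is also at most $Cr^{-N}$, and \eqref{mom} follows.

As $\tau\to0$, $L_\tau P\to u$ and $L_\tau g\to\psi$ in $L^q$. On the support of $\psi$ we have $Y\le1$, so $\phi-Y\phi'=0$ there. Testing against nonnegative functions and letting $\tau\to0$ gives \eqref{kato}.

\step3{Comparison.}
Set
\[
D=g\big(\phi(t,Y)-\bar y\big)=g\,\phi(t,Y)+P(t+1)-P(t),\qquad\eta=\sup_{\{\xi\ge\xi_n+4T\}}g .
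\]
Then $|\partial_tD|\le Cg$, and $\eta\le Ce^{-cT}g$ where $\xi\le\xi_n+3T$.

We have $D\le\eta$ where $\xi\ge\xi_n+4T$. For large $n$, \eqref{a2} gives $D\le0$ where $\xi_n+t+T\le\xi\le\xi_n+4T$. Hence
\begin{equation}\label{loc}
\{D>\eta\}\subset\{\xi\le\xi_n+t+T,\ Y>2\},\qquad\text{and on this set }\ \bar y\ge\frac1{3T}.
\end{equation}
The second bound in \eqref{a2} also shows that $D(t_0)\le\eta$.

We propagate the inequality $D\le\eta$ over successive time intervals of length $T^{-2}$. Suppose that it holds at the left endpoint of such an interval. Then $D\le\eta+CT^{-2}g$ throughout the interval. By \eqref{loc} and \eqref{a1}, on $\{D>\eta\}$ we get
\[
\phi\le\bar y+Ce^{-cT}+CT^{-2}\le2y .
\]
By \eqref{kato},
\[
LD\le F:=g^p\big[y(t+1)^p-(1-\phi')y^p+C\Lambda^{-1}\phi'\phi^p\big],
\]
and $|F|\le Cg^p\in L^q$. On $\{D>\eta,\ F>0\}$ we therefore have $y(t+1)^p\ge\big(1-(1+C/\Lambda)\phi'\big)y^p$. Since $\phi'\le2/\Lambda$, we can fix $\Lambda$ so large that this implies
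\[
y(t+1)\ge\Big(1-\frac{1+m}2\,\phi'\Big)y .
\]
On the same set, by \eqref{phi},
\[
\frac{\partial_tD}g=\gamma\phi\phi'+(1-\phi')y-y(t+1)\le\Big(2\gamma-\frac{1-m}2\Big)\phi'y=0 .
\]
Lemma \ref{comp} gives $D\le\eta$ on the whole interval.

Thus $D(t_1)\le\eta$. By \eqref{a1}, this says that $a\tanh^2((Y-2)_+/\Lambda)\le y+o(1)$ at time $t_1$, where $\xi\le\xi_n+3T$. Since $a<1$ is arbitrary, \eqref{B} follows.
\end{proof}

\subsection{Behind the layer}
Let $I(t,\rho)=\int_{B_\rho}u(t)\dm$. By \eqref{ker1}, $|Y-I(t,r)|\le C_0$. Fix $\ell>C_0+2$ with $\tanh^2((\ell-C_0-2)/\Lambda)\ge3/4$. Let $\rho(t)=\rho_n(t)$ be the smallest radius with $I(t,\rho(t))=\ell$.

\begin{lem}\label{plat}
For large $n$, $|t|\le T/2$ and $0\le h\le T/2$, we have $|\xi(\rho(t))-\xi_n|\le2T$ and
\begin{gather}
c\le\rho(t+h)/\rho(t)\le Ce^{Ch},\label{rho}\\
P(t)\asymp\rho(t)^{-\sigma}\ \text{ on }B_{\rho(t)},\qquad Y\asymp1+\log\frac r{\rho(t)}\ \text{ if }r\ge\rho(t),\ \xi\le\xi_n+3T,\label{sizes}\\
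u(t)\le C\min\{\rho(t)^{-N},r^{-N}\}\quad\text{on }M.\label{ubd}
\end{gather}
\end{lem}

\begin{proof}
Let $t,t+h\in[-T,T]$. By \eqref{A2}, $|\xi(\rho(t))-\xi_n-t|\le T$. If $r\ge\rho(t)$ and $\xi\le\xi_n+3T$, then $Y\ge\ell-C_0$, so $1/2\le y\le2$ by \eqref{B}. In that range, therefore,
\[
I(t,r)-\ell\asymp\xi-\xi(\rho(t)).
\]
This gives the estimate for $Y$ in \eqref{sizes}. Since $0\le Y(t)-Y(t+h)\le Ch$, it also gives \eqref{rho}. The lower bound for $P$ holds because $B_{\rho(t)}$ contains mass $\ell$.

For the upper bound, split $u(t)$ along $\partial B_{\rho(t)}$. The outer part is at most $Cr^{-N}$, so its potential is at most $C\rho(t)^{-\sigma}$. The inner part has mass $\ell$. By \eqref{cmp} and Proposition \ref{decay},
\[
\|P(t+h)\|_\infty\le Ce^{-ch^p}\|P(t)\|_\infty+C\rho(t)^{-\sigma}.
\]
Hence, by \eqref{rho}, the quantity $Q(t)=\rho(t)^\sigma\|P(t)\|_\infty$ satisfies
\[
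Q(t+h)\le Ce^{Ch}\big(e^{-ch^p}Q(t)+1\big).
\]
Initially $Q(-T)\le e^{C\xi_n}$. One step of length $h=C'\xi_n^m$, with $C'$ large, reduces $Q$ to at most $e^{C''\xi_n^m}$. Since $p>1$, there is a fixed $h_0$ such that $Q(t+h_0)\le Q(t)/2+C$. So $Q\le C$ after a further time $O(\xi_n^m)=o(T)$. This completes \eqref{sizes}. Finally, \eqref{ubd} follows from \eqref{A1}, $v(t)\le CP(t-1)$ and \eqref{rho}.
\end{proof}

\section{Eternal solutions on cones}\label{cones}

Let $X$ be a tangent cone of a manifold satisfying Assumption \ref{A}; this includes $X=\R^N$.

\begin{defi}
A \emph{front} on $X$ is a continuous function $P:\R\times X\to(0,\infty)$, convex and nonincreasing in $t$, with the following properties. Setting $v=-\partial_t^+P$ and $u=v^p$, one has $P(t)=Gu(t)$. Moreover, there are radii $\rho(t)$ and constants independent of $t$ such that
\[
P\asymp\rho(t)^{-\sigma}\ \text{ on }B_{\rho(t)},\qquad Y\asymp1+\log\frac r{\rho(t)}\ \text{ outside }B_{\rho(t)},\qquad1-Ce^{-cY}\le y\le1 .
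\]
\end{defi}

\begin{lem}\label{cpt}
Let $u_n$ be as in \eqref{un}, and let $R_n=\rho_n(0)$. Along a subsequence, $R_n^\sigma Gu_n$ converges locally uniformly to a front on a tangent cone associated with $(R_n)$.
\end{lem}

\begin{proof}
On $(M,d/R_n,\mu/R_n^N)$ the function $\hat u_n=R_n^Nu_n$ is a solution, with potential $\hat P_n=R_n^\sigma Gu_n$. By Lemma \ref{plat}, on bounded time intervals $\hat u_n\le C\min\{1,r^{-N}\}$ in the rescaled distance. So $\hat P_n$ is bounded, Lipschitz in $t$ and, by \eqref{hol2}, H\"older in $x$, uniformly in $n$. Along a subsequence the spaces converge to a cone $X$, and $\hat P_n(t,x_n)\to P(t,x)$ whenever $x_n\to x$.

By \eqref{A1}, $P$ is convex in $t$, and $\hat u_n(t,x_n)^m\to v(t,x):=-\partial_t^+P(t,x)$ at each $t$ where $P(\cdot,x)$ is differentiable. Hence, for every bounded interval $J$, $\int_J\hat u_n\,{\rm d}t$ converges locally uniformly to $\int_Jv^p\,{\rm d}t$. The Green functions converge, and the bound on $\hat u_n$ controls both their singularity and the tails. It follows that
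\[
\int_JP\,{\rm d}t=G\int_Jv^p\,{\rm d}t .
\]
Shrinking $J$ to $t$ from the right gives $P(t)=G(v(t)^p)$. The remaining properties follow from \eqref{B} and \eqref{sizes}, with $\rho(t)$ any limit point of $\rho_n(t)/R_n$.
\end{proof}

\begin{lem}[Liouville theorem]\label{liou}
Let $P_1,P_2$ be fronts on $X$. Then $b=\int(u_1(t)-u_2(t))\dm$ is finite and independent of $t$, and $P_1(t)=P_2(t-b)$.
\end{lem}

\begin{proof}
\step1{Bounds for a front.}
The mass in $B_{\rho(t)}$ is at most $C\rho(t)^\sigma P(t,o)\le C$. Outside this ball, $|y-1|\le C(\rho(t)/r)^c$. So \eqref{ker1} gives $Y=k\log(r/\rho(t))+O(1)$ there. On the other hand, $Y(t,x)-Y(0,x)\to-t$ as $r\to\infty$. Hence $\rho(t)\asymp e^{t/k}$, and we may take $\rho(t)=e^{t/k}$.

Write $\zeta=r/\rho(t)$. We claim that
\begin{equation}\label{vfront}
v\asymp\min\{g,\rho(t)^{-\sigma}\},\qquad P\asymp(1+\log_+\zeta)\,v .
\end{equation}
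The upper bound for $v$ follows from $y\le1$ and $v(t)\le P(t-1)$. For large $\zeta$ the lower bound follows from $y\ge1/2$. For bounded $\zeta$ it follows from
\[
hv(t)\ge P(t)-P(t+h)\ge\big(c-Ce^{-\sigma h/k}\big)\rho(t)^{-\sigma}
\]
with $h$ large. The estimate for $P$ is then part of the definition.

\step2{Matching at infinity.}
We have $|u_1-u_2|\le C\rho(t)^{-N}\min\{1,\zeta^{-N-c}\}$. So $b=b(t)$ is finite, and by \eqref{ker0}
\[
|Y_1-Y_2-b(t)|\le C\zeta^{-c}\qquad\text{for }\zeta\ge1 .
\]
Since $y_1-y_2\to0$ as $r\to\infty$, $b$ is constant. Replacing $P_2(t)$ by $P_2(t-h)$ lowers $b$ by $h$. We may therefore assume $b=0$, and by symmetry it suffices to prove $P_1\le P_2$.

\step3{Sliding.}
We have $|P_1-P_2|\le Cv_2$ and $P_2(t-h)-P_2(t)\ge hv_2(t)$. So there is a least $h\ge0$ such that
\[
P_1(t)\le Q(t):=P_2(t-h)\qquad\text{for all }t .
\]
Suppose that $h>0$. By Step 2 there is $\zeta_0\ge1$ such that
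\begin{equation}\label{gap}
Q-P_1\ge hg/2\qquad\text{where }\zeta\ge\zeta_0 .
\end{equation}
Fix $t_1\in\R$, and consider the solution
\[
P^\eps(t)=(1+\eps)P_1\big(t_1+(1+\eps)^{m-1}(t-t_1)\big).
\]
Let $t_0=t_1-S$, with $\eps S\le1$. By \eqref{vfront},
\[
P^\eps(t_0)\le(1+\eps)P_1(t_0)-c\,\eps S\,v_1(t_0).
\]
By \eqref{vfront} again, we can fix $S$, depending on $\zeta_0$ but not on $\eps$ or $t_1$, so that $P^\eps(t_0)\le P_1(t_0)\le Q(t_0)$ where $\zeta\le\zeta_0$. Where $\zeta\ge\zeta_0$, \eqref{gap} gives
\[
P^\eps(t_0)-Q(t_0)\le g\,\big(C\eps(1+\log\zeta)-h/2\big).
\]
For small $\eps$ the right-hand side is positive only if $\zeta\ge e^{c/\eps}$, and there it is at most $Ce^{-c'/\eps}\rho(t_1)^{-\sigma}$. By \eqref{cmp},
\[
(1+\eps)P_1(t_1)\le Q(t_1)+Ce^{-c'/\eps}\rho(t_1)^{-\sigma}.
\]
Fix $\eps$ so small that the last term is at most $\eps P_1(t_1)/2$ where $\zeta\le\zeta_0$. Together with \eqref{gap}, this gives $Q-P_1\ge cv_2$ on $\R\times X$, because $t_1$ was arbitrary. But $Q(t)-Q(t+\delta)\le C\delta v_2(t)$ for $\delta>0$. So $h$ can be decreased, a contradiction.
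\end{proof}

\begin{lem}\label{profile}
There is a function $\cU$ with the properties stated at the beginning of Theorem \ref{T1} such that, on every tangent cone, each front is given by
\begin{equation}\label{soliton}
u(t,x)=(\lambda e^{t/k})^{-N}\,\cU\Big(\frac r{\lambda e^{t/k}}\Big)\qquad\text{for some }\lambda>0 .
\end{equation}
\end{lem}

\begin{proof}
Lemma \ref{cpt}, applied to $M=\R^N$, provides a front on $\R^N$. Its rotations are fronts with $b=0$, so it is radial by Lemma \ref{liou}. The dilation $\lambda^Nu(t,\lambda x)$ is also a front, and
\[
\int\big(\lambda^Nu(t,\lambda x)-u(t,x)\big)\,{\rm d}x=k\log\lambda
\]
because $u\sim\cc^pr^{-N}$. Thus $\lambda^Nu(t,\lambda x)=u(t-k\log\lambda,x)$. So $u$ has the form \eqref{soliton}, with a bounded positive profile that we normalize by $\sup\cU=1$. Equation \eqref{prof} follows from $\partial_tP=-u^m$.

Since $u$ is nonincreasing and right-continuous in $t$, the function $\varrho^N\cU(\varrho)$ is nondecreasing and left-continuous. Its limit is $\cc^p$. To exclude jumps, note that $v(0)$ is the increasing limit, as $h\downarrow0$, of
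\[
h^{-1}(P(0)-P(h))=h^{-1}G(u(0)-u(h)).
\]
These are potentials of nonnegative functions, so $e^{-\tau L}v(0)\le v(0)$ at every point. On a sphere where $v(0)$ jumps, the left-hand side would tend to the mean of the two one-sided limits as $\tau\to0$. The right-hand side equals the smaller limit, so there is no such sphere.

Hence $P(\cdot,x)$ is $C^1$ for $x\neq0$. It is also $C^1$ for $x=0$, where it is an exponential. Since $P$ is continuous and convex in $t$, its derivative $\partial_tP$ is jointly continuous. So $\cU$ is continuous on $[0,\infty)$ and attains its supremum.

On any tangent cone, $G$ acts on functions of $r$ as it does in $\R^N$. Therefore \eqref{soliton} defines a front there too. By Lemma \ref{liou} every front is one of its time translates.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{final}

We return to the original solution $u$.

\step1{Conservation of mass.}
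Let $S_\eps(t)=\{(1+\eps)\xi_*(t)\le\xi\le\xi_*(t)/\eps\}$. By Proposition \ref{out}(d), uniformly on $S_\eps(t)$,
\begin{equation}\label{ow}
u\sim g^p\Big(\frac{mt}\xi\Big)^{1+\beta}\sim\Big(\frac m{N\omega_N\cc}\,\frac t{r^{2s}\log r}\Big)^{\frac N{2s}} .
\end{equation}
The integral of the middle expression over $S_\eps(t)$ equals $\cM\big((1+\eps)^{-\beta}-\eps^\beta\big)$. Letting $\eps\to0$ gives $\liminf_{t\to\infty}\|u(t)\|_1\ge\cM$. Since $\|u(t)\|_1$ is nonincreasing, it is constant.

\step2{Proof of \eqref{law} and \eqref{inner}.}
It suffices to prove these along a subsequence of an arbitrary sequence $t_n\to\infty$. Take $u_n$ and $R_n$ as in Lemma \ref{cpt}. By Lemma \ref{plat}, $k\log R_n\sim\xi_n$.

Let $\mathcal P(t,r)$ be the potential of \eqref{soliton}. By Lemmas \ref{cpt} and \ref{profile}, for some $\lambda>0$ and along a subsequence,
\[
R_n^\sigma\,Gu_n(t)-\mathcal P(t,r/R_n)\longrightarrow0
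\]
locally uniformly in $t$. The convergence is uniform on $M$, because by \eqref{ubd} both terms are uniformly small for large $r/R_n$. The same holds if $u_n$ is defined from $u$ instead of $\tilde u$. Indeed, by \eqref{trunc} this changes $Gu_n$ by at most $C\eta_n/w_n=o(R_n^{-\sigma})$.

By \eqref{BC}, the time derivative of the potential at $t=0$ lies between its forward and backward difference quotients, up to factors $1+o(1)$. Also $\partial_t\mathcal P$ is bounded and uniformly continuous for bounded times. Hence the time derivatives converge uniformly, that is,
\begin{equation}\label{unif}
u(t_n,x)=w_n(\lambda R_n)^{-N}\Big[\cU\Big(\frac r{\lambda R_n}\Big)+o(1)\Big]\qquad\text{uniformly on }M .
\end{equation}
Taking the supremum gives $R(t_n)\sim\lambda R_n$. This proves $k\log R(t)\sim\xi_*(t)$, \eqref{law} and \eqref{inner}.

\step3{Proof of \eqref{L1}.}
Since $k\log R(t)\sim\xi_*(t)$, the integral of the last expression in \eqref{ow} over $\{r>R(t)\}$ tends to $\cM$. By Step 1, both that function and $u(t)$ have mass $O(\eps+\eps^\beta)+o(1)$ outside $S_\eps(t)$. Together with \eqref{ow}, this gives \eqref{L1} and completes the proof of Theorem \ref{T1}.

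\step4{Proof of Theorem \ref{T2}.}
Let $u_0$ have compact support, so that $\tilde u=u$. Let $t_n\to\infty$ and $x_n\in M$ be arbitrary, and put $r_n=r(x_n)$. After passing to a subsequence, one of three cases occurs.

If $r_n/R(t_n)$ is bounded, the assertion follows from \eqref{inner} and the positivity of $\cU$.

In the other two cases $r_n/R(t_n)\to\infty$. Then $\|u(t_n)\|_\infty\,\cU(r_n/R(t_n))\sim w_ng(x_n)^p$, and we have to show that
\begin{equation}\label{last}
u(t_n,x_n)\sim w_n\,g(x_n)^p\big(\xi_n/\xi(r_n)\big)^{1+\beta}.
\end{equation}
If $\liminf\xi(r_n)/\xi_n>1$, this is Proposition \ref{out}(d), because $w_n=(mt_n/\xi_n)^{1+\beta}$.

If $\xi(r_n)/\xi_n\to1$, choose $T_n\ge|\xi(r_n)-\xi_n|$ in Subsection \ref{norm}. For the normalized solution $u_n$ we have $Y(0,x_n)\to\infty$, by \eqref{sizes} and $R(t_n)\sim\lambda R_n$. So $y(0,x_n)\to1$ by \eqref{B}, which is \eqref{last}. \qed

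\end{document}
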